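\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\En}{\mathcal E}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Damping of macroscopic oscillation and logarithmic localization in coupled Gross-Pitaevskii equations without self-interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupled Gross-Pitaevskii equations without self-interaction model a trapped condensate that interacts with $n$ other condensates of random masses. Simulations by Sakaguchi and Hirano showed damping of oscillation, interference and tunneling, and localization above a critical coupling. We prove damping for large $n$ and an initially uniform environment, for every polynomial trap, every initial state of finite energy and every strength $\lambda\propto\gamma^2n$ of the collective coupling. Up to the time $n^{1/7}$, the width of the wave function is bounded above and below by constant multiples of $(1+\lambda\log t)^{-1/3}$. Oscillations of the center of mass with periods up to $t^\theta$, $\theta<1$, have at most this size. Thus separated packets merge, and no localization threshold survives as $n\to\infty$. For small $\lambda$, the tunneling state first relaxes to the symmetric ground state, but this state is a transient, lost when $\log t$ is large compared with $1/\lambda$.
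\end{abstract}
\maketitle

\section{Introduction}
A Bose-Einstein condensate carries a single wave function on a macroscopic scale, and a mixture of condensates is described in the mean-field approximation by coupled Gross-Pitaevskii (CGP) equations~\cite{PS}. When one component is singled out, the others form its environment. An environment destroys quantum coherence~\cite{Zurek}, and in the Caldeira-Leggett model it damps macroscopic motion~\cite{CL}. A large spectral weight at low frequencies is known to favor localization~\cite{Leggett,GSI}. Self-localized stationary states are also known in the mean-field theory of an impurity in a condensate~\cite{ST,BBJ}.

Sakaguchi and Hirano~\cite{SH} simulated CGP equations without self-interaction, with 20 or 40 environmental components of random masses. They observed damping in a harmonic trap and the merging of two interfering packets. In a double well, the state approached the symmetric ground state at weak coupling and became localized above a critical coupling. These findings are numerical.

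Rigorous results exist for related models. Relaxation has been proved for a classical particle coupled to waves~\cite{KSK,BD}. For a Schr\"odinger equation coupled to waves, Goudon and Vivion~\cite{GV} studied the existence and orbital stability of ground states. The closest dynamical result is due to Chen and Mezher~\cite{CM,CM2}, who treated trapped bosons coupled to a half-wave field in three dimensions. They proved relaxation to the ground state as the squared coupling $\lambda$ tends to zero, on times of order $\lambda^{-1}\log(1/\lambda)$, under non-resonance and golden-rule hypotheses.

In this paper, we prove damping in the CGP equations themselves, with the mass distribution of Ref.~\cite{SH}. The main result, Theorem 1, requires neither weak coupling nor a spectral hypothesis, and it determines the width of the wave function up to constant factors. Its origin is a memory kernel that decays like $1/t$, which produces a self-attraction growing like $\log t$. Theorem 2 describes the earlier relaxation at weak coupling, including the fully resonant harmonic trap.

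\section{Memory Equation and Energy Balance}
The CGP equations on the line are
\begin{equation}
i\Phi_t=-\frac{\Phi_{xx}}{2M}+U\Phi-\gamma\sum_{i=1}^n|\phi_i|^2\Phi,\qquad
i\partial_t\phi_i=-\frac{\partial_x^2\phi_i}{2m_i}-\gamma|\Phi|^2\phi_i. \label{cgp}
\end{equation}
The inverse masses $1/m_i$ are independent and uniform on $(0,a)$. We rescale time so that $a=2$, and then $\mu_i=1/(2m_i)$ is uniform on $(0,1)$. This replaces $M$ by $aM/2$, so the parameters of Ref.~\cite{SH} correspond to $M=1$. The trap $U$ is a polynomial of even degree at least two with positive leading coefficient. We add a constant so that $U\ge1$.

Initially $\phi_i=\sqrt\sigma$ is constant. This is the initial environment of the tunneling simulations of Ref.~\cite{SH}, with the box replaced by the line. We write
\[
\Phi=\sqrt{N_0}\,\psi,\qquad \phi_i=\sqrt\sigma(1+u_i),\qquad \rho=|\psi|^2,\qquad \lambda=2\gamma^2N_0\sigma n,
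\]
where $\|\psi\|=1$ and $\|\cdot\|$ is the norm of $L^2(dx)$. Let $H_0=-\partial_x^2/(2M)+U$. The energy of the trapped component is $\En(t)=\langle\psi,H_0\psi\rangle$, its kinetic part is $K(t)$, and the center of mass is $X(t)=\int x\rho\,dx$.

We assume $0<\lambda\le\lambda_0$ and $\En(0)\le\En_{\rm in}$, where $\lambda_0$ and $\En_{\rm in}$ are arbitrary. The symbols $C$, $c$, $\lesssim$ and $\asymp$ refer to positive constants that depend only on $U,M,N_0,\sigma,\lambda_0,\En_{\rm in}$. A time average is written $[y]_T=T^{-1}\int_0^Ty\,dt$. We use repeatedly
\begin{equation}
\|\rho\|^2\le\|\rho\|_\infty\le\sqrt{2MK},\qquad \int x^2\rho\,dx\lesssim\En. \label{sob}
\end{equation}

Since $H^1$ is an algebra and multiplies the space of finite-energy functions, the contraction principle gives a unique local solution with $u_i\in H^1$. It continues as long as $\En$ and $\|u_i\|_{H^1}$ stay bounded. Define
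\begin{equation}
G(y)=\int_0^1\sin\mu y\,d\mu=\frac{1-\cos y}{y},\qquad
P_\tau(x)=\int\frac{dk}{2\pi}G(k^2\tau)(1-\cos kx).
\end{equation}

\medskip\noindent\textbf{Lemma.} \emph{There are events $\mathcal A_n$, depending only on the masses, whose probability tends to one and on which the following holds for large $n$. The solution exists for $0\le t\le n^{1/7}$, and up to a time-dependent phase}
\begin{equation}
i\psi_t=(H_0+V+r)\psi,\qquad V(t)=\lambda\int_0^tP_\tau*\rho(t-\tau)\,d\tau,\qquad \|r\|_{H^1}\le n^{-1/5}. \label{mem}
\end{equation}

The proof occupies the rest of this section and also yields the energy balance. Below we always work on $\mathcal A_n$ with $n$ large. The case $n=\infty$ means Eq.~(\ref{mem}) with $r=0$ and no restriction on time.

\emph{Sampling of the masses.} Put
\[
G_n(y)=\frac1n\sum_i\sin\mu_iy,\qquad d(\Theta)=\frac1\Theta\int_0^\Theta(G_n-G)^2dy .
\]
The expectation of $d(\Theta)$ is at most $1/n$. Markov's inequality at the $O(\log n)$ dyadic values of $\Theta$ shows that $d\lesssim n^{-3/4}$ on $[1/n,n^5]$, except with probability $O(n^{-1/4}\log n)$. For $\Theta<1/n$ the same bound follows from $|G_n-G|\le2y$.

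Except with probability $1/n$, all differences $|\mu_i-\mu_j|$, $i\ne j$, exceed $n^{-3}$. Expanding $G_n^2$ and using $G\in L^2$ then gives $d(\Theta)\lesssim1/n+n^3/\Theta$, which covers $\Theta>n^5$. We let $\mathcal A_n$ be the resulting event, on which $\sup_\Theta d(\Theta)\lesssim n^{-3/4}$.

\emph{Elimination of the environment.} Suppose that $\En\le(\log n)^3$ up to a time $T\le n^{1/7}$, and let $\Lambda$ denote any fixed power of $\log n$. Then $\|\rho\|_{H^1}\lesssim\Lambda$, and
\[
u_i(t)=i\gamma N_0\int_0^te^{i\mu_i(t-s)\partial_x^2}\rho(s)\{1+u_i(s)\}\,ds .
\]
Since $|\gamma|\lesssim n^{-1/2}$, we have $\|u_i\|_{H^1}\lesssim|\gamma|t\Lambda$. Dropping $u_i$ on the right causes an error $O(\gamma^2t^2\Lambda)$.

Apart from a constant, $\psi$ feels the potential $-\gamma\sigma\sum_i(2\,{\rm Re}\,u_i+|u_i|^2)$. Up to an error $O(n^{-1/2}t^2\Lambda)$ in $H^1$, its Fourier transform is therefore
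\[
-\lambda\int_0^tG_n(k^2(t-s))\hat\rho(k,s)\,ds .
\]
By the Cauchy-Schwarz inequality in $s$, replacing $G_n$ by $G$ costs $O(n^{-3/8}t\Lambda)$ in $H^1$. Both errors are $o(n^{-1/5})$. The resulting potential differs from $V$ by a function of $t$ only. This proves Eq.~(\ref{mem}) as long as $\En\le(\log n)^3$.

\emph{The kernel.} We have $P_\tau(x)=\tau^{-1/2}P_1(x/\sqrt\tau)$, and the Fresnel integral gives
\[
P_1''(x)=\delta(x)-(4\pi)^{-1/2}\cos(x^2/4-\pi/4).
\]
The function $P_1$ is even and bounded, $P_1(0)=0$, and $|P_1'|\lesssim(1+|x|)^{-1}$. Hence
\begin{equation}
0\le P_\tau\lesssim\min\Big(\frac1{\sqrt\tau},\frac{|x|}\tau\Big),\qquad
\|P_\tau'\|\lesssim\tau^{-3/4},\qquad
\Big|P_\tau'-\frac{\sgn x}{2\tau}\Big|\lesssim\frac1\tau\min\Big(1,\frac{|x|}{\sqrt\tau}\Big). \label{ker}
\end{equation}

\emph{Energy balance.} Let $F(x)=\int_{-\infty}^x\rho$ and $f=F-1_{x>0}$, so that $\hat\rho=1+ik\hat f$. Define
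\begin{equation}
B(S)=\int\frac{dk}{2\pi}\int_{|\omega|<k^2}|\omega|\,|z_S(k,\omega)|^2d\omega,\qquad z_S=\int_0^Se^{i\omega t}\hat f(k,t)\,dt .
\end{equation}
Then, for $S\le T$,
\begin{equation}
\En(S)+\lambda\int_0^S\langle\rho(S),P_\tau*\rho(S-\tau)\rangle d\tau+\frac\lambda4B(S)
=\En(0)+\lambda\int_0^S\langle\rho(t),P_t+P_{S-t}\rangle dt+O(n^{-1/20}). \label{bal}
\end{equation}

To derive this, use $d\En/dt=-\int(V+r)_x\,j\,dx$, where $j={\rm Im}(\psi^*\psi_x)/M$ and $\rho_t=-j_x$. The work of $r$ is $O(Tn^{-1/5}\Lambda)$. For the work of $V$, put $R(s,t)={\rm Re}\,\hat\rho(s)\hat\rho(t)^*$. Integration by parts in $t$, at fixed $k$, turns it into
\[
\lambda\int\frac{dk}{2\pi}\Big\{\int_0^SG(k^2(S-s))R(s,S)\,ds-\iint_{0<s<t<S}\partial_tG(k^2(t-s))\,R(s,t)\,ds\,dt\Big\}.
\]
In the double integral, insert
\[
R(s,t)=1-\{1-{\rm Re}\,\hat\rho(s)\}-\{1-{\rm Re}\,\hat\rho(t)\}+k^2\,{\rm Re}\,\hat f(s)\hat f(t)^* .
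\]
The first three terms integrate explicitly and, together with the single integral, give the terms containing $P$ in Eq.~(\ref{bal}). The last term gives $B/4$, because $k^2\partial_\tau G(k^2\tau)=\int_0^{k^2}\omega\cos\omega\tau\,d\omega$.

For $T\ge e$ we use the notation
\[
L=\log T,\qquad g=g(T)=1+\lambda L,\qquad \En_*=\sup_{t\le T}\En(t),\qquad b=2+\sup_{t\le T}\Big(\int x^2\rho\Big)^{1/2}\lesssim\En_*^{1/2}.
\]
All terms on the left of Eq.~(\ref{bal}) are nonnegative. By Eq.~(\ref{ker}),
\begin{equation}
\En(S)+\frac\lambda4B(S)\le\En(0)+C\lambda bL+O(n^{-1/20}). \label{crude0}
\end{equation}
Taking the supremum over $S$ gives
\begin{equation}
\En_*\lesssim g^2,\qquad b\lesssim g\lesssim L,\qquad \lambda B\lesssim g^2. \label{crude}
\end{equation}
In particular $\En\lesssim(\log n)^2$, which improves the provisional bound $(\log n)^3$. The Lemma follows by continuity. For $n=\infty$, Eq.~(\ref{crude}) gives existence for all times.

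\section{Damping of Macroscopic Oscillation and Interference at Arbitrary Coupling}
For two probability distributions, define
\[
W(\rho,\rho')=\frac12\iint|x-y|\rho(x)\rho'(y)\,dx\,dy,\qquad w=W(\rho,\rho).
\]
We call $w$ the width. Since $\int|x-X|\rho\le2w$, the probability of lying farther than a distance $d$ from $X$ is at most $2w/d$.

\medskip\noindent\textbf{Theorem 1.} \emph{For all $0<\lambda\le\lambda_0$, all initial states with $\En(0)\le\En_{\rm in}$, and all $e\le T\le n^{1/7}$, the following hold with $g=1+\lambda\log T$.}

\emph{(i) The width and the kinetic energy satisfy}
\[
w(T)\asymp g^{-1/3},\qquad K(T)\asymp g^{2/3}.
\]

\emph{(ii) If $0<\theta<1$ and $T-T^\theta\le T'\le T$, then}
\[
|X(T)-X(T')|\le2W(\rho(T),\rho(T'))\le C_\theta\,g^{-1/3}.
\]

\emph{(iii) If $U=\kappa x^2/2+{\rm const}$, then}
\[
\int_e^TX(t)^2\,\frac{dg(t)}{g(t)}\lesssim1 .
\]

For $n=\infty$, part (i) shows that the whole norm gathers in one shrinking packet, so no interference pattern of fixed spatial size remains. Part (ii) shows that this packet stops oscillating. Part (iii) and a partial integration give $(\log T)^{-1}\int_e^TX^2dt/t\to0$ in the harmonic trap.

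The exponents can be anticipated by balancing a kinetic energy $w^{-2}$ against an attraction energy $gw$. The proof must exclude that the environment heats the packet beyond this balance. We do so by bounding $B$ from below and combining the result with the virial identity.

\emph{Preliminaries.} From $2W=\int\{F(1-F')+F'(1-F)\}dx$, where the prime refers to the second distribution, we obtain
\begin{equation}
w=\int|x|\rho\,dx-\|f\|^2,\qquad 2W(\rho,\rho')=w+w'+\|f-f'\|^2. \label{Wid}
\end{equation}
Also $|f|\le1$, $\|f\|^2\le\|f\|_1\le b$, and $|\hat f|\le\min(b,2/|k|)$. Equation (\ref{sob}) gives the uncertainty relation
\begin{equation}
w=\int F(1-F)\,dx\ge\frac1{6\|\rho\|_\infty}\gtrsim K^{-1/2}. \label{unc}
\end{equation}
If $\lambda L$ is bounded, the theorem follows from Eqs.~(\ref{crude}) and (\ref{unc}). We therefore assume $\lambda L\ge\xi_0$, a large constant.

Fix $T$, and set $f=0$, that is $\rho=\delta$, outside $[0,T]$. Let $\eta\ge0$ be an even Schwartz function with unit integral whose Fourier transform is supported in $[-1,1]$. A tilde denotes convolution in time with $\eta(t/\ell)/\ell$, where $\ell=L^4$. We write $\tilde w$ for the width of the probability distribution $\tilde\rho$, so $0\le\tilde w\le b$.

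A weight $\varpi(\tau)=\tau^{-1}1_{[\tau_1,\tau_2]}$ with $\tau_1\ge1$ changes by $O(\log(2+|\alpha|))$ in $L^1$ under a shift by $\alpha$. Consequently
\begin{equation}
\|\tilde\varpi-\varpi\|_1\lesssim\log L. \label{shift}
\end{equation}
Errors will be measured by $\varepsilon=\En_*^{3/4}+g^{1/2}$. Since $\lambda\log^2L\lesssim1+\log^2g\lesssim g^{1/6}$, Young's inequality gives $\lambda b\log^2L\lesssim\varepsilon$.

Finally, define
\[
I(t)=\int_1^tW(\rho(t),\rho(t-\tau))\frac{d\tau}\tau,\qquad Y(S)=[I]_S,\qquad A(T)=\int_e^T\frac{Y(S)\,dS}{S\log S},
\]
with $I=0$ for $t<1$. These three functions do not involve the smoothing, which depends on $T$. We also need
\[
v(s)=\frac1{s^2}\iint_{[0,s]^2}\|\tilde f(t)-\tilde f(t')\|^2dt\,dt',\qquad D(S)=\int_1^Sv(s)\frac{ds}s .
\]

\emph{Energy retained by the environment.} We claim that, for $1\le S\le T$,
\begin{equation}
\frac12B(S)\ge\int_1^S\{\|\tilde f(t)\|^2+\|\tilde f(S-t)\|^2\}\frac{dt}t+D(S)-Cb\log L. \label{hardy}
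\end{equation}
Let $h=f1_{[0,S]}$, and let $\Pi$ project on the wave numbers $k^2\ge1/\ell$. The Fourier transform of $\Pi\tilde h$ lies in the region $|\omega|\le k^2$. Plancherel's theorem and $\int(2-2\cos\omega\tau)\tau^{-2}d\tau=2\pi|\omega|$ give
\[
B(S)\ge\iint_{\mathbb R^2}\frac{\|\Pi\tilde h(t)-\Pi\tilde h(t')\|^2}{(t-t')^2}\,dt\,dt'.
\]
We separate the interior and exterior parts of this integral, as is usual for fractional Hardy inequalities~\cite{BDy}.

For $\ell\le t\le S$, the integral over $t'<0$ is at least $\|\Pi\tilde h(t)\|^2/t-Cb\ell/t^2$, because $\int_{-\infty}^0\|\tilde h\|dt'\lesssim\ell\sqrt b$. The region $t'>S$ is treated in the same way. Each of these regions occurs twice by symmetry. Extending the lower limit from $\ell$ to $1$ costs $O(b\log L)$. On the square $[0,S]^2$ we use
\[
(t-t')^{-2}\ge2\int_{\max(t,t')}^Ss^{-3}ds .
\]
This proves Eq.~(\ref{hardy}) with $\Pi\tilde h$ in place of $\tilde f$.

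Removing $\Pi$ costs $O(b^2\ell^{-1/2}L)=O(b)$. Replacing $\tilde h$ by $\tilde f$ costs $O(b\log L)$, because $\|\tilde h(t)-\tilde f(t)\|\lesssim\sqrt b\,\{1+(S-t)/\ell\}^{-2}$ for $t\le S$. The claim follows.

We now return to Eq.~(\ref{bal}). By Eq.~(\ref{ker}), we may drop the lags $\tau<1$ and replace $P_\tau$ by $|x|/(2\tau)$ for $\tau>1$. The error in each time integral is bounded by a constant times
\begin{equation}
1+\int_1^\infty\min(b,b^2\tau^{-1/2})\frac{d\tau}\tau\lesssim b\log b. \label{kerr}
\end{equation}
On the right of Eq.~(\ref{bal}), we then replace $\rho$ by $\tilde\rho$ using Eq.~(\ref{shift}). Equations (\ref{hardy}) and (\ref{Wid}) yield
\begin{equation}
\En(S)+\lambda I(S)+\frac\lambda2D(S)\le\frac\lambda2\int_1^S\{\tilde w(t)+\tilde w(S-t)\}\frac{dt}t+C\varepsilon. \label{key}
\end{equation}

\emph{Comparison of $\tilde w$ with $Y$.} For $e\le S\le T$ we have
\[
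Y(S)=\frac1{2S}\iint\Gamma(t,t')W(\rho(t),\rho(t'))\,dt\,dt',
\]
where $\Gamma=|t-t'|^{-1}$ on the part of $[0,S]^2$ with $|t-t'|>1$, and $\Gamma=0$ elsewhere.

A shift of size $\alpha\ge2$ changes $\Gamma$ by $O(S\log\alpha)$ in $L^1$. For $\alpha\ge S$ this follows from $\|\Gamma\|_1\le2S\log S$. For $\alpha<S$, the strip $|t-t'|\lesssim\alpha$ contributes $O(S\log\alpha)$, and the rest, including the edges of the square, contributes $O(S)$.

We may therefore replace $\rho$ by $\tilde\rho$ with an error $O(b\log L)$. Now use $2W\ge w+w'$ and $\int_0^S\log(S/t)\,dt=S$. The result is
\begin{equation}
[\tilde w]_S\log S\le Y(S)+Cb\log L. \label{comp}
\end{equation}
A partial integration then gives
\begin{equation}
\int_1^T\tilde w\,\frac{dt}t\le Cb+\int_e^T[\tilde w]_S\frac{dS}S\le A(T)+Cb\log^2L. \label{comp2}
\end{equation}

Two consequences of Eq.~(\ref{key}) are needed. First take $S=T$. In $I(T)$, replace $\rho(T-\tau)$ by $\tilde\rho(T-\tau)$ using Eq.~(\ref{shift}). Equations (\ref{Wid}) and (\ref{comp2}) give
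\begin{equation}
\En(T)+\frac{\lambda L}2w(T)+\frac\lambda2\int_1^T\|f(T)-\tilde f(T-\tau)\|^2\frac{d\tau}\tau\le\frac\lambda2A(T)+C\varepsilon. \label{point}
\end{equation}

Next average Eq.~(\ref{key}) over $S$. The term containing $\tilde w(S-t)$ averages to at most $\lambda L[\tilde w]_T/2$, which is bounded by Eq.~(\ref{comp}). Since $v\le4b$, the average of $D(S)$ is at least $D(T)-Cb$. Thus
\begin{equation}
[\En]_T+\frac\lambda2Y(T)+\frac\lambda2D(T)\le\frac\lambda2A(T)+C\varepsilon. \label{avg}
\end{equation}

\emph{Virial identity.} With $p=-i\partial_x$, we have
\[
\frac d{dt}{\rm Re}\langle\psi,xp\psi\rangle=2K-\langle\rho,x(U+V+r)_x\rangle .
\]
Average this over $[0,T]$. The boundary term is $O(\En_*/T)=O(1)$, the term with $r$ is $O(1)$, and $xU'\ge-C$. By Eqs.~(\ref{sob}) and (\ref{ker}), the lags $\tau<1$ in $V$ contribute $O(b\En_*^{1/4})=O(\varepsilon)$. For $\tau>1$ we replace $P_\tau'$ by $\sgn x/(2\tau)$, with the error (\ref{kerr}). This leaves
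\[
2[K]_T\ge\frac\lambda{2T}\iint_{t-t'>1}\frac{\mathcal V(t,t')}{t-t'}\,dt\,dt'-C\varepsilon,
\]
where $t,t'\in[0,T]$ and
\[
\mathcal V(t,t')=\iint x\sgn(x-y)\rho(x,t)\rho(y,t')\,dx\,dy=\int|x|\rho(x,t)\,dx+2\int x\rho(x,t)f(x,t')\,dx .
\]
The symmetric part of $\mathcal V$ is $W(\rho(t),\rho(t'))$ and contributes $\lambda Y(T)/2$. The antisymmetric part contributes
\[
\frac\lambda{4T}\iint_{|t-t'|>1}\frac{\mathcal V(t,t')}{t-t'}\,dt\,dt'.
\]

Here the first term of $\mathcal V$ gives $O(b)$, by direct integration over $t'$. For the second term, we use the fact that truncated Hilbert transforms are uniformly bounded on $L^4(\mathbb R)$~\cite{Stein}. Applying this in time at each $x$, and then H\"older's inequality, bounds the contribution by a constant times
\[
\sup_t\|x\rho\|_{4/3}\,\sup_t\|f\|_4\le b^{5/4}\sup_t\|\rho\|_\infty^{1/4}\lesssim\En_*^{3/4}.
\]
Hence $[\En]_T\ge[K]_T\ge\lambda Y(T)/4-C\varepsilon$. Inserting this in Eq.~(\ref{avg}), we obtain
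\begin{equation}
\lambda Y(T)\le\frac23\lambda\{A(T)-D(T)\}+C\varepsilon. \label{closed}
\end{equation}

\emph{Proof of (i).} Regard $Z=\lambda A$ as a function of $\xi=\lambda L\asymp g$. Then $dZ/d\xi=\lambda Y/\xi$, and Eq.~(\ref{closed}) becomes
\begin{equation}
\frac d{d\xi}\big(\xi^{-2/3}Z\big)\le\xi^{-5/3}\Big\{C\varepsilon-\frac23\lambda D(T)\Big\}. \label{ode}
\end{equation}
Also $Z(\xi_0)\lesssim1$, because $A\le bL$.

Suppose that $\En_*\lesssim g^\beta$ for all admissible $T$, with $\beta\ge2/3$ and $\beta\ne8/9$. Dropping $D\ge0$ and integrating gives $Z\lesssim g^{\beta'}$ with $\beta'=\max(2/3,3\beta/4)$. Equation (\ref{point}) then gives $\En_*\lesssim g^{\beta'}$. Starting from Eq.~(\ref{crude}), the successive exponents are $2$, $3/2$, $9/8$, $27/32$ and $2/3$. Therefore
\begin{equation}
\En_*+Z\lesssim g^{2/3},\qquad b\lesssim g^{1/3},\qquad\varepsilon\lesssim g^{1/2}. \label{final}
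\end{equation}
Equation (\ref{point}) now gives $w\lesssim g^{-1/3}$ and $K\lesssim g^{2/3}$. The two lower bounds follow from Eq.~(\ref{unc}).

\emph{Proof of (ii).} In this paragraph constants may depend on $\theta$. Let $m_T$ be the mean of $f(T-\tau)$ over $T^\theta\le\tau\le T$ with the weight $d\tau/\tau$, whose total mass is $(1-\theta)L$. Jensen's inequality and Eqs.~(\ref{point}) and (\ref{shift}) give
\[
\|f(T)-m_T\|^2\lesssim\frac{g^{2/3}}{\lambda L}+\frac{b\log^2L}{L^2}\lesssim g^{-1/3}.
\]
The same holds at $T'$. As functions of the integration time, the normalized weights defining $m_T$ and $m_{T'}$ differ by $O(1/L)$ in $L^1$. Hence $\|m_T-m_{T'}\|^2\lesssim b/L^2$, and
\begin{equation}
\|f(T)-f(T')\|^2\lesssim g^{-1/3}. \label{slow}
\end{equation}
Part (ii) follows from part (i) and Eq.~(\ref{Wid}).

\emph{Proof of (iii).} Consider $S\le T$ with $\lambda\log S\ge g^{1/2}$, where $g=g(T)$. We show that
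\begin{equation}
[X^2]_S\lesssim g^{1/3}v(S)+g^{-1/3}. \label{Xsq}
\end{equation}
Since $\log S\gtrsim L^{1/2}$, any term of size $L^CS^{-c}$ is $O(g^{-1/3})$ and can be absorbed.

We first bound the variance of $X$. For $t\in[\sqrt S,S-\sqrt S]$, part (i) and Eq.~(\ref{slow}) with $\theta=1/2$ give
\[
w(t)+\|f(t)-\tilde f(t)\|^2\lesssim g^{-1/6}.
\]
For two such times, Eq.~(\ref{Wid}) and $\|\tilde f\|^2\le b$ imply
\[
|X(t)-X(t')|^2\lesssim g^{-1/3}+b\|\tilde f(t)-\tilde f(t')\|^2 .
\]
The remaining times form a fraction $2S^{-1/2}$ of $[0,S]$. So the variance obeys the bound in Eq.~(\ref{Xsq}).

For the mean, Ehrenfest's theorem gives $\kappa[X]_S=-q+O(g^{1/3}/S+n^{-1/6})$, where $q=[\langle\rho,V_x\rangle]_S$. Symmetrizing in the two times, we find
\[
q=\frac\lambda{4S}\int\frac{dk}{2\pi k}\int_{|\omega|<k^2}\sgn\omega\,\Big|\int_0^Se^{i\omega t}\hat\rho(k,t)\,dt\Big|^2d\omega .
\]
This expression vanishes when $\rho$ is replaced by its time average $[\rho]_S$. Subtract that expression, and let $\hat\zeta(k,\omega)$ be the space-time transform of $\zeta=(f-[f]_S)1_{[0,S]}$. The Cauchy-Schwarz inequality and $\|\rho\|^2\lesssim g^{1/3}$ give
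\[
q^2\lesssim\frac{\lambda^2g^{1/3}}S\iint_{|\omega|<k^2}|\hat\zeta|^2\,dk\,d\omega .
\]

Now use $1\le2\hat\eta(\ell\omega)^2+C\ell|\omega|$. The first term contributes $O(Sv(S)+b\ell)$, where $b\ell$ accounts for the two ends of $[0,S]$. The second contributes $O(\ell B(S)+\ell bL)$, since the part $[f]_S1_{[0,S]}$ of $\zeta$ gives
\[
\int\min(b^2,4k^{-2})\log(2+k^2S)\,dk\lesssim bL .
\]
With $\lambda B\lesssim g^2$, this proves Eq.~(\ref{Xsq}).

Put $Q(T)=\lambda\int_e^T[X^2]_S\,dS/S$. The values $\lambda\log S<g^{1/2}$ contribute $O(g^{5/6})$, because $[X^2]_S\lesssim g(S)^{2/3}$. Hence
\[
Q\lesssim g^{1/3}\lambda D(T)+g^{5/6}.
\]
Since $Y\ge0$, Eq.~(\ref{closed}) gives $\lambda D\lesssim g^{2/3}$, and so $Q\lesssim g$. Moreover, Eq.~(\ref{ode}) becomes
\[
\frac d{d\xi}\big(\xi^{-2/3}Z\big)\le C\xi^{-7/6}-c\,\xi^{-2}Q .
\]
As $Z\ge0$, we conclude that $\int_{\xi_0}^\xi Q\,\xi^{-2}d\xi\lesssim1$. A partial integration yields
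\[
\int_e^T[X^2]_S\,\frac{dg(S)}{g(S)}\lesssim1 .
\]
Exchanging the two time integrals proves (iii) for the range $t\le T/2$. The range $T/2<t\le T$ contributes $O(\lambda g^{-1/3})$. This completes the proof of Theorem 1.

\section{Decay of Macroscopic Quantum Tunneling at Weak Coupling}
For small $\lambda$, damping occurs long before the width starts to shrink. Let $\Phi_j$ be the real normalized eigenfunctions of $H_0$, with eigenvalues $E_0<E_1<\cdots$. Fix $\psi(0)$, and let $\mathcal S$ be the set of states $e^{i\alpha}\Phi_j$ with $E_j\le\En(0)$.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume that $U$ has degree at least four, or that $U$ is harmonic and $M>1/2$. If $\lambda\to0$, $\lambda T\to\infty$ and $\lambda\log T\to0$, with $T\le n^{1/7}$, then}
\[
\frac1T\int_0^T{\rm dist}_{L^2}(\psi(t),\mathcal S)\,dt\to0 .
\]

The proof follows the scheme of Ref.~\cite{KSK}: the emitted energy is bounded, so limiting motions cannot radiate. We then show that only eigenstates have this property.

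\emph{Limiting motions.} Equation (\ref{crude0}) gives $\En_*\le\En(0)+o(1)$ and $B(T)\lesssim1/\lambda$. Also $\|(V+r)\psi\|\lesssim\lambda L+n^{-1/5}\to0$. Hence, up to a phase, $\psi(t+s)$ differs from $e^{-isH_0}\psi(t)$ by $|s|\,o(1)$ in $L^2$.

Let $\chi(x,s)$ be a Schwartz function whose Fourier transform has compact support in $\{0<|\omega|<k^2\}$, and put
\[
J_\chi(\varphi)=\iint\chi\,|e^{-isH_0}\varphi|^2dx\,ds .
\]
Extend $\rho$ by $\delta$ outside $[0,T]$, as before. Since $\int\chi\,ds=0$, we have
\[
\iint\chi\,\rho(x,t+s)\,dx\,ds=-\iint\chi_x\,f(x,t+s)\,dx\,ds .
\]
By Plancherel's theorem, the integral over $t$ of the squared modulus of this quantity is at most $C_\chi B(T)$. Therefore
\[
[\,|J_\chi(\psi)|^2]_T\le C_\chi/(\lambda T)+o(1)\to0 .
\]

States of bounded energy form a compact set in $L^2$, and $J_\chi$ is continuous. Choose $t$ uniformly in $[0,T]$. Every limit of the distribution of $\psi(t)$ is then supported on unit vectors $\varphi$ of energy at most $\En(0)$ for which all $J_\chi(\varphi)$ vanish.

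Write $\varphi=\sum c_j\Phi_j$. The density $|e^{-isH_0}\varphi|^2$ is almost periodic in $s$, with coefficients
\[
\rho_\Omega=\sum_{E_j-E_l=\Omega}c_jc_l^*\Phi_j\Phi_l .
\]
Translating $\chi$ in time and extracting the frequency $\Omega\ne0$ shows that
\begin{equation}
\hat\rho_\Omega(k)=0\quad\text{for }k^2>|\Omega|. \label{dark}
\end{equation}
It remains to prove that only one $c_j$ is nonzero.

\emph{Degree at least four.} The Bohr-Sommerfeld rule for polynomial potentials~\cite{Fed} states that
\[
\frac1\pi\int\{2M(E_j-U)\}_+^{1/2}dx=j+\frac12+o(1).
\]
The derivative of the left side with respect to the energy tends to zero, so $E_{j+1}-E_j\to\infty$. Each $\rho_\Omega$ with $\Omega\ne0$ is thus a finite sum of functions that decay faster than any exponential. Its transform is entire, and Eq.~(\ref{dark}) forces it to vanish.

The density is therefore stationary. The current is integrable and independent of $x$, so it is zero. On an interval where the density is positive, the phase then depends only on time. All occupied eigenfunctions are proportional on this interval, and so they have the same eigenvalue.

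\emph{Harmonic trap.} Center the trap at the origin, let $\omega_0$ be its frequency, and put $y=k^2/(2M\omega_0)$. For $l\ge1$ and $k>0$, up to a constant phase,
\[
\hat\rho_{l\omega_0}=\sum_jc_{j+l}c_j^*\mathcal L_j^l(y),\qquad
\mathcal L_j^l=\sqrt{\frac{j!}{(j+l)!}}\;y^{l/2}e^{-y/2}L_j^{(l)}(y).
\]
For fixed $l$, these Laguerre functions are orthonormal on $(0,\infty)$, so the sum has norm at most one. By Eq.~(\ref{dark}), it vanishes for $y>\nu l$, where $\nu=1/(2M)<1$. Projecting on $\mathcal L_j^l$ and using $|L_j^{(l)}(y)|\le C_jl^j$ on $[0,l]$, we get
\[
|c_{j+l}c_j|^2\le\int_0^{\nu l}(\mathcal L_j^l)^2dy\le C_j\,l^{2j+1}(\nu e^{1-\nu})^l .
\]
Choose $j$ with $c_j\ne0$. Since $\nu e^{1-\nu}<1$, the coefficients of $\varphi$ decay exponentially.

The bound $|L_j^{(l)}(y)|\le\binom{j+l}{j}e^{2\sqrt{j|y|}}$ holds for complex $y$. It shows that the series for $\hat\rho_{l\omega_0}$ is analytic for $y>0$, so the series vanishes identically. Orthogonality gives $c_{j+l}c_j^*=0$ for all $j\ge0$ and $l\ge1$. This completes the proof of Theorem 2.

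\medskip
We apply both theorems to the quartic double well of Ref.~\cite{SH}, with the tunneling state $\psi(0)=(\Phi_0+\Phi_1)/\sqrt2$. Its energy is below $E_1$, so $\mathcal S$ contains only the ground state. At most times in the range $1/\lambda\ll t\le e^{o(1/\lambda)}$, the wave function is close to the symmetric state $\Phi_0$, and $X$ is close to zero. This is the behavior that Sakaguchi and Hirano saw at weak coupling.

Once $\lambda\log t$ is large, Theorem 1 excludes two separated peaks of fixed weight, however small $\lambda$ is. For every fixed $\lambda>0$, this regime lies within $t\le n^{1/7}$ when $n$ is large enough. Thus, in the many-component limit, a critical coupling is replaced by a crossover at $\log t\asymp1/\lambda$.

The theorem does not say where in the double well the packet forms. For an exactly even initial state, parity is conserved and the packet must form on top of the barrier.

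\section{Summary}
We have proved damping in the CGP equations without self-interaction, for many environmental components with uniformly distributed inverse masses. We first reduced the equations to a Schr\"odinger equation with a $1/t$ memory, with a controlled error up to the time $n^{1/7}$. We then showed that, at any coupling, every initial state forms a single packet of width comparable to $(1+\lambda\log t)^{-1/3}$. This packet stops oscillating, and in a harmonic trap its center tends to the minimum in logarithmic time average. Finally, we showed that at weak coupling the tunneling state relaxes to the symmetric ground state before localization sets in.

These results concern the mean-field equations on the line, an initially uniform environment, and large $n$. They do not cover the values $n=20$ and $40$, or the Gaussian initial environment, used in the simulations of Ref.~\cite{SH}. The behavior at finite $n$ after the time $n^{1/7}$, and the limiting shape of the packet, remain open.

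\end{document}
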